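\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mea}{\mathrm{M}}
\newcommand{\Sh}{\mathrm{S}}
\newcommand{\Tea}{\mathrm{T}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\begin{document}

\title[Triple Representation Theorem]{A short proof of the Triple Representation Theorem for homogeneous effect algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Niederle and Paseka that a homogeneous meager-orthocomplete sharply dominating effect algebra $E$ is determined by its sharp elements $\Sh(E)$, its meager elements $\Mea(E)$ and the order relation between them. Orthocompleteness serves only to provide a maximal lower bound of two meager elements. The theorem therefore holds under this weaker assumption, in particular for all sharply dominating lattice effect algebras.
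\end{abstract}

\maketitle

\section*{Introduction}

Effect algebras \cite{FB} are an algebraic model of quantum events that may be unsharp. The homogeneous ones \cite{J1} include orthoalgebras, lattice effect algebras and effect algebras with the Riesz decomposition property. If such an algebra is sharply dominating, each of its elements is the sum of a sharp and a meager part, and one may ask whether the two kinds of parts determine the whole algebra.

Jen\v{c}a \cite{J2} proved that they do for complete lattice effect algebras, and asked about orthocomplete homogeneous ones. Niederle and Paseka treated sharply dominating Archimedean atomic lattice effect algebras in \cite{NP1}. In \cite{NP} they answered Jen\v{c}a's question by proving the Triple Representation Theorem for all homogeneous meager-orthocomplete sharply dominating effect algebras. Their proof passes through Riesz decompositions of infinite sums, closure properties of blocks, the complete MV-algebras below meager elements, the Archimedean property and a compatibility theorem. In \cite{NP2} they take two outcomes of this analysis as axioms, and the verification of the axioms for orthocomplete algebras still relies on \cite{NP}. The hypotheses of the theorem are examined further in \cite{NP3}. We know that paper only from its abstract and cannot compare its hypotheses with ours.

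The purpose of this paper is to prove the theorem of \cite{NP} without any of this structure theory. We regard two algebras with the same triple as two additions on one set. A single splitting property, Proposition~\ref{split}, shows that they induce the same order and agree wherever both are defined. A short calculation then shows that they have the same orthosupplements, and so they coincide. Only the elementary arithmetic of effect algebras is assumed.

The proof also gives more. Meager-orthocompleteness can be weakened to Tkadlec's maximality property \cite{T} for the meager elements, and an example shows that this last condition cannot be omitted.

\section{Preliminaries and basic facts}

\begin{definition}[\cite{FB}]
An \emph{effect algebra} is a set $E$ with elements $0\neq 1$ and a commutative and associative partial operation $\oplus$ such that each $a\in E$ has exactly one \emph{orthosupplement} $a'$ with $a\oplus a'=1$, and $a\oplus 1$ exists only for $a=0$. In the commutative and associative laws, one side exists whenever the other does.
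\end{definition}

If $a\oplus c=b$, we write $a\leq b$ and $c=b\ominus a$. The following rules (see \cite{DP}) are used without comment. The relation $\leq$ is a partial order with bounds $0$ and $1$, and $a\mapsto a'$ is an order-reversing involution. The sum $a\oplus b$ exists iff $b\leq a'$, and then $a'=b\oplus(a\oplus b)'$. A finite sum remains defined when its summands are regrouped or decreased. Common summands can be cancelled in equalities and inequalities. By $a\wedge b=0$ we mean that $0$ is the only common lower bound of $a$ and $b$.

\begin{definition}[\cite{G,J2}]
An element $s\in E$ is \emph{sharp} if $s\wedge s'=0$. An element is \emph{meager} if $0$ is the only sharp element below it. The sets of these elements are denoted by $\Sh(E)$ and $\Mea(E)$. We call $E$ \emph{sharply dominating} if every $a\in E$ has a least sharp upper bound $\widehat a$. In that case $a$ also has a greatest sharp lower bound, namely $\widetilde a=(\widehat{a'})'$.
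\end{definition}

The set $\Mea(E)$ is a down-set. We equip it with the sum of $E$, restricted to the pairs whose sum is meager. This makes it a generalized effect algebra, whose order and difference are those of $E$.

\begin{definition}[\cite{NP,T}]
A family in $E$ is \emph{orthogonal} if all its finite sums exist.
\begin{enumerate}
\item $E$ is \emph{orthocomplete} if the finite sums of every orthogonal family have a supremum in $E$.
\item $E$ is \emph{meager-orthocomplete} if the finite sums of an orthogonal family have a supremum in the poset $\Mea(E)$ whenever they have a meager upper bound.
\item $\Mea(E)$ has the \emph{maximality property} if any two meager elements have a maximal common lower bound.
\end{enumerate}
\end{definition}

Note that a maximal common lower bound $w$ of $x$ and $y$ satisfies
\[
(x\ominus w)\wedge(y\ominus w)=0 .
\]

\section{Sharp and meager elements in homogeneous effect algebras}

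The facts in this section are known (see \cite{J1,J2,NP1,NP}). We include their proofs for completeness.

\begin{definition}[\cite{J1}]
An effect algebra is \emph{homogeneous} if $u\leq a\oplus b\leq u'$ implies that $u=u_1\oplus u_2$ for some $u_1\leq a$ and $u_2\leq b$.
\end{definition}

\begin{lemma}\label{hom}
Let $E$ be homogeneous and let $u\leq a\oplus b\leq u'$.
\begin{enumerate}
\item If $u\wedge a=0$, then $u\leq b$.
\item If $a$ is sharp, then $u\leq b$.
\item If $u\wedge a=u\wedge b=0$, then $u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the summand $u_1$ lies below $u$ and $a$, so $u=u_2\leq b$. Part (iii) follows from (i). So does (ii), because $u\leq a'$ and $a\wedge a'=0$.
\end{proof}

\begin{lemma}\label{basic}
Let $E$ be homogeneous and sharply dominating, and let $a\in E$.
\begin{enumerate}
\item $\Sh(E)$ is closed under $'$, $\oplus$ and $\ominus$, and hence is an effect algebra.
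\item There is exactly one decomposition $a=s\oplus m$ with $s$ sharp and $m$ meager, and in it $s=\widetilde a$.
\item $\widehat a\ominus a$ is meager and $a'=(\widehat a)'\oplus(\widehat a\ominus a)$.
\item If $m$ is meager and $a\oplus m$ is sharp, then $a\oplus m=\widehat a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Closure under $'$ is clear. Let $s,t$ be sharp and $u\leq s\oplus t,\ (s\oplus t)'$. Then $u\leq t$ by Lemma~\ref{hom}(ii), and also $u\leq t'$, so $u=0$. For differences use $t\ominus s=(t'\oplus s)'$.

(ii): If $t\leq a\ominus\widetilde a$ is sharp, then $\widetilde a\oplus t$ is a sharp element below $a$, so $t=0$. Thus $a\ominus\widetilde a$ is meager. If $a=s\oplus m$ as stated, then $s\leq\widetilde a$, and the sharp element $\widetilde a\ominus s\leq m$ is zero.

(iii): The identity is elementary. Since $(\widehat a)'=\widetilde{a'}$, its second summand is meager by (ii).

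(iv): The element $(a\oplus m)\ominus\widehat a$ is sharp and lies below $m$.
\end{proof}

\section{Orthogonal sums in meager-orthocomplete effect algebras}

The next proposition, which is contained in \cite[Proposition 3.13]{NP}, is our only use of infinite sums.

\begin{proposition}\label{max}
If $E$ is meager-orthocomplete, then $\Mea(E)$ has the maximality property.
\end{proposition}

\begin{proof}
Suppose that $x,y\in\Mea(E)$ have no maximal common lower bound. We choose by recursion elements $u_\alpha\neq0$, one for each ordinal, whose finite sums exist and lie below $x$ and $y$. Let $F_\alpha$ be the set of finite sums of $(u_\beta)_{\beta<\alpha}$, including $0$, and let $w_\alpha$ be its supremum in $\Mea(E)$. Then $w_\alpha\leq x,y$. As $w_\alpha$ is not maximal, we can take $u_\alpha\neq0$ with $w_\alpha\oplus u_\alpha\leq x,y$.

If $\alpha<\gamma$, then $e\oplus u_\alpha\leq w_\gamma$ for all $e\in F_\alpha$, whence $w_\alpha\leq w_\gamma\ominus u_\alpha<w_\gamma$. So the $w_\alpha$ are pairwise distinct, which is impossible in a set.
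\end{proof}

Let $\K$ be the class of homogeneous sharply dominating effect algebras $E$ for which $\Mea(E)$ has the maximality property.

The following splitting is obtained with the help of blocks in the proof of \cite[Lemma 4.3]{NP}. We derive it directly from two maximal lower bounds. The device of showing by maximality that a remainder is sharp goes back to \cite[Theorem 13]{J2}.

\begin{proposition}\label{split}
Let $E\in\K$, let $r,s,t\in\Sh(E)$ and $m,x,y\in\Mea(E)$, and suppose that $(s\oplus x)\oplus(t\oplus y)=r\oplus m$. Then there are decompositions $x=x_1\oplus p$ and $y=y_1\oplus q$ such that
\[
p\oplus q=m,\qquad x_1\oplus y_1=\widehat{x_1},\qquad s\oplus t\oplus\widehat{x_1}=r .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{basic}(i),(ii), we have $s\oplus t\leq r$, and $r_0=r\ominus(s\oplus t)$ is sharp. Cancellation gives $x\oplus y=r_0\oplus m$. Let $p$ be a maximal common lower bound of $x$ and $m$, and let $q$ be one of $y$ and $m\ominus p$. Put
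\[
x_1=x\ominus p,\qquad y_1=y\ominus q,\qquad n=m\ominus(p\oplus q).
\]
Then $n\wedge x_1=n\wedge y_1=0$, and the element $c=x_1\oplus y_1$ equals $r_0\oplus n$.

Let $u\leq n,n'$. Then $u\leq n'=r_0\oplus c'\leq u'$, so $u\leq c'$ by Lemma~\ref{hom}(ii). Hence $u\leq n\leq x_1\oplus y_1\leq u'$, and $u=0$ by Lemma~\ref{hom}(iii). Thus the meager element $n$ is sharp, that is, $n=0$. It follows that $p\oplus q=m$ and $x_1\oplus y_1=r_0$. Finally, $r_0=\widehat{x_1}$ by Lemma~\ref{basic}(iv).
\end{proof}

\begin{corollary}\label{order}
Let $E\in\K$, $r,s\in\Sh(E)$ and $m,x,y\in\Mea(E)$.
\begin{enumerate}
\item Suppose that $s\oplus x$ and $r\oplus m$ exist. Then $s\oplus x\leq r\oplus m$ iff $s\leq r$ and $x=x_1\oplus p$ for some $x_1\leq r\ominus s$ and $p\leq m$.
\item If $x\oplus y$ exists and $y\leq\widehat x$, then $x\oplus y\leq\widehat x$.
\end{enumerate}
\end{corollary}

\begin{proof}
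(i): The condition is clearly sufficient. For necessity, write the difference $(r\oplus m)\ominus(s\oplus x)$ as a sharp plus a meager element and apply Proposition~\ref{split}.

(ii): We have $y\leq x'=(\widehat x)'\oplus(\widehat x\ominus x)$. By (i) and Lemma~\ref{basic}(iii), $y=y_1\oplus p$ with $y_1\leq(\widehat x)'$ and $p\leq\widehat x\ominus x$. Since also $y_1\leq\widehat x$, we get $y_1=0$ and $y\leq\widehat x\ominus x$.
\end{proof}

\section{Triple Representation Theorem for homogeneous effect algebras}

The \emph{triple} of $E\in\K$ consists of the effect algebra $\Sh(E)$, the generalized effect algebra $\Mea(E)$ and the map $h_E(s)=\{x\in\Mea(E)\mid x\leq s\}$ on $\Sh(E)$. An \emph{isomorphism of triples} is a pair of isomorphisms $f\colon\Sh(E)\to\Sh(F)$ and $g\colon\Mea(E)\to\Mea(F)$ such that $g(h_E(s))=h_F(f(s))$ for all $s\in\Sh(E)$.

\medskip
\noindent\textbf{Triple Representation Theorem} \cite{NP}\textbf{.}
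\emph{Two homogeneous meager-orthocomplete sharply dominating effect algebras with isomorphic triples are isomorphic.}
\medskip

We prove this for the whole class $\K$. Fix $E,F\in\K$ and an isomorphism $(f,g)$ of their triples. By Lemma~\ref{basic}(ii), the map $(s,x)\mapsto s\oplus x$ is a bijection from
\[
\Tea(E)=\{(s,x)\in\Sh(E)\times\Mea(E)\mid x\in h_E(s')\}
\]
onto $E$, and likewise for $F$. Hence $\varphi(s\oplus x)=f(s)\oplus g(x)$ defines a bijection $\varphi\colon E\to F$ that extends $f$ and $g$. Transport the sum of $F$ to $E$ by setting
\[
a\boxplus b=\varphi^{-1}(\varphi(a)\oplus\varphi(b)).
\]
We obtain a second algebra $E^*=(E;\boxplus,0,1)$ in $\K$, whose orthosupplement we denote by $a^*$. The algebras $E$ and $E^*$ have the same triple. More precisely, they have the same sharp elements and the same meager elements, and for $s,t$ sharp and $x,y,z$ meager:
\begin{itemize}
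\item[(T1)] $s\boxplus t=s\oplus t$ if either side exists, and in particular $s^*=s'$;
\item[(T2)] $x\boxplus y=z$ iff $x\oplus y=z$;
\item[(T3)] $s\boxplus x=s\oplus x$ if either side exists.
\end{itemize}
These conditions are symmetric in $E$ and $E^*$. We must show that $\boxplus$ equals $\oplus$.

\begin{lemma}\label{sameorder}
The algebras $E$ and $E^*$ have the same order.
\end{lemma}

\begin{proof}
By (T3), each element has the same sharp and meager parts in both algebras. Corollary~\ref{order}(i) expresses the order through these parts and the triple.
\end{proof}

From now on $\leq$, $\widehat a$ and $a\wedge b=0$ have the same meaning in both algebras.

\begin{lemma}\label{samesum}
If $a\oplus b$ and $a\boxplus b$ both exist, then they are equal.
\end{lemma}

\begin{proof}
Decompose $a=s\oplus x$, $b=t\oplus y$ and $a\oplus b=r\oplus m$ into sharp and meager parts, and take $x_1,y_1,p,q$ from Proposition~\ref{split}. By (T1)--(T3),
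\[
a=s\boxplus x_1\boxplus p,\qquad b=t\boxplus y_1\boxplus q,\qquad m=p\boxplus q,\qquad r=s\boxplus t\boxplus\widehat{x_1}.
\]
Since $a\boxplus b$ exists, so does $x_1\boxplus y_1$. As $y_1\leq\widehat{x_1}$, Corollary~\ref{order}(ii) in $E^*$ gives $x_1\boxplus y_1\leq\widehat{x_1}$. Therefore
\[
a\boxplus b=s\boxplus t\boxplus(x_1\boxplus y_1)\boxplus m\leq r\boxplus m=r\oplus m=a\oplus b .
\]
The reverse inequality follows by symmetry.
\end{proof}

\begin{lemma}\label{key}
If $c'\wedge c^*=0$, then $c=1$.
\end{lemma}

\begin{proof}
Suppose that the set $C=\{c\neq1\mid c'\wedge c^*=0\}$ has an element $c_0$. By (T1), no element of $C$ is sharp. Since both orthosupplements reverse the order, every element other than $1$ that lies above a member of $C$ is in $C$.

We first pass to a member of $C$ that lies above both its orthosupplements. Choose $0\neq u_0\leq c_0,c_0'$ and put $c_1=u_0'$. Then $c_0\leq c_1\in C$. Choose $0\neq v\leq c_1,c_1^*$ and put $c=v^*$. Then $c_1\leq c\in C$. The element $u=c'$ satisfies $u\leq c_1'=u_0\leq c_0\leq c$. Altogether,
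\[
u'=c=v^*,\qquad u,v\leq c,\qquad u\wedge v=0,\qquad u\neq0 .
\]

Write $c=s\oplus m=s\boxplus m$ with $s$ sharp and $m$ meager. Lemma~\ref{hom}(ii) gives $u\leq m$ when applied in $E$, and $v\leq m$ when applied in $E^*$. By (T2), $m=v\oplus k=v\boxplus k$ for a meager $k$. From $u\leq v\oplus k\leq u'$ and Lemma~\ref{hom}(i) we get $u\leq k$. The equalities $c\oplus u=1=c\boxplus v$ and $s'=s^*$ now yield
\[
v\oplus(k\oplus u)=s'=v\boxplus m .
\]
The second equality shows that $s'=\widehat v$, by Lemma~\ref{basic}(iv) in $E^*$. The first then shows that $k\oplus u=\widehat v\ominus v$, which is meager by Lemma~\ref{basic}(iii). So (T2) applies to this sum, and
\[
k\boxplus u=k\oplus u\leq s'=k\boxplus v\boxplus v .
\]
Cancelling $k$, we obtain $u\leq v\boxplus v\leq k^*\leq u^*$. As $u\wedge v=0$, Lemma~\ref{hom}(iii) in $E^*$ gives $u=0$, a contradiction.
\end{proof}

\begin{lemma}\label{samecomp}
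For every $a\in E$ we have $a'=a^*$.
\end{lemma}

\begin{proof}
Put $s=(\widehat a)'=(\widehat a)^*$. By Lemma~\ref{basic}(iii), $a'=s\oplus y$ and $a^*=s\boxplus z$ with $y,z$ meager. Let $w$ be a maximal common lower bound of $y$ and $z$. By (T2) we can write $y=w\oplus y_1$ and $z=w\boxplus z_1$ with $y_1\wedge z_1=0$. For $b=s\oplus w=s\boxplus w$ we then have
\[
a\oplus b\oplus y_1=1=a\boxplus b\boxplus z_1 .
\]
By Lemma~\ref{samesum}, $a\oplus b$ and $a\boxplus b$ are the same element $c$. Since $c'=y_1$ and $c^*=z_1$, Lemma~\ref{key} gives $c=1$. Hence $a'=b=a^*$.
\end{proof}

\begin{theorem}\label{main}
Let $E$ and $F$ be homogeneous sharply dominating effect algebras such that $\Mea(E)$ and $\Mea(F)$ have the maximality property. Then every isomorphism of their triples extends to exactly one isomorphism $E\to F$.
\end{theorem}

\begin{proof}
The sum $a\oplus b$ exists iff $b\leq a'$, and $a\boxplus b$ exists iff $b\leq a^*$. By Lemmas~\ref{sameorder} and~\ref{samecomp}, the two operations have the same domain. By Lemma~\ref{samesum}, they agree on it. Thus $\varphi$ is an isomorphism. Any additive extension of $f$ and $g$ equals $\varphi$ by Lemma~\ref{basic}(ii).
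\end{proof}

Together with Proposition~\ref{max}, this proves the Triple Representation Theorem.

\begin{remark}
Every orthocomplete homogeneous effect algebra is sharply dominating \cite[Corollary 14]{J2}. It is also meager-orthocomplete, because $\Mea(E)$ is a down-set. So Theorem~\ref{main} covers the class in Jen\v{c}a's question. Every lattice effect algebra is homogeneous \cite{J1}, and its meager elements have meets. So the theorem also covers all sharply dominating lattice effect algebras, with no assumption of completeness, atomicity or the Archimedean property.
\end{remark}

\begin{remark}
Put $R(x)=\widehat x\ominus x$ for $x\in\Mea(E)$. In the copy $\Tea(E)$ of $E$, we have $(s,x)\oplus(t,y)=(r,m)$ iff there are $x_1,p,q\in\Mea(E)$ with
\[
x=x_1\oplus p,\qquad y=R(x_1)\oplus q,\qquad m=p\oplus q,\qquad r=s\oplus t\oplus\widehat{x_1}.
\]
One direction is Proposition~\ref{split}, and the other is a regrouping of summands. This is the counterpart of \cite[Theorem 4.4]{NP}. The element $\widehat x$ is read off from $h_E$, and $R$ depends only on the triple by Lemma~\ref{samecomp}. Our argument neither needs nor reproves the explicit conditions that single out $R(x)$ in \cite[Lemma 4.2]{NP}.
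\end{remark}

\begin{remark}
The maximality property cannot be omitted from Theorem~\ref{main}. Give the group $\mathbb Q\times\mathbb Z_2$ the familiar strict order, in which $(r,j)<(r_1,j_1)$ iff $r<r_1$. For $i\in\mathbb Z_2$, let $E_i$ be the interval effect algebra $[(0,0),(1,i)]$.

Both algebras are homogeneous. Indeed, if $0<u<a\oplus b$ with $a,b\neq0$, split the first coordinate of $u$ in proportion to those of $a$ and $b$, and split its second coordinate arbitrarily. The remaining cases are trivial. Any two nonzero elements have a nonzero common lower bound, so only $0$ and $1$ are sharp, and $E_i$ is sharply dominating.

In both algebras the meager elements are $(0,0)$ and the pairs $(r,j)$ with $0<r<1$. Two of them have a meager sum iff their first coordinates add up to less than $1$. The triples are therefore isomorphic. The algebras are not, since $a\oplus a=1$ has the solution $(1/2,0)$ in $E_0$ and no solution in $E_1$.
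\end{remark}

\end{document}
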